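# The Fourier dimension of a constant rank hypersurface, by Plancherel's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that a smooth hypersurface with exactly $k$ nonzero principal curvatures at every point has Fourier dimension $k$. His proof and Denson's simpler one both rest on the theorem that such a hypersurface is ruled by affine planes. We give a short proof that does not use the rulings. The upper bound follows from integration by parts, Plancherel's theorem and Fourier inversion. The argument also shows that any measure on the ambient space with a larger decay exponent gives the hypersurface zero mass.

## 1. Introduction

Write $\widehat\mu(\zeta)=\int e^{-i\zeta\cdot y}\,d\mu(y)$. The *Fourier dimension* $\dim_F A$ of a Borel set $A\subset\mathbb R^{d+1}$ is the supremum of those $s\in[0,d+1]$ for which $A$ carries a nonzero finite Borel measure $\mu$ with $|\widehat\mu(\zeta)|\lesssim|\zeta|^{-s/2}$. A smooth hypersurface has *constant rank* $k$ if exactly $k$ of its principal curvatures are nonzero at every point.

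**Theorem.** *Let $M\subset\mathbb R^{d+1}$ be a nonempty smooth hypersurface of constant rank $k$, where $0\le k\le d$.*

*(a) If a finite Borel measure $\mu$ on $\mathbb R^{d+1}$ satisfies $|\widehat\mu(\zeta)|\lesssim|\zeta|^{-s/2}$ for some $s>k$, then $\mu(M)=0$.*

*(b) Some nonzero finite measure $\sigma$ with compact support in $M$ satisfies $|\widehat\sigma(\zeta)|\lesssim|\zeta|^{-k/2}$.*

*In particular, $\dim_F M=k$.*

### Previous results

Part (b) is classical and due to Littman [9]. The upper bound $\dim_F M\le k$ was proved for the light cone by Fraser, Harris and Kroon [6]. Zhu proved it for cones and cylinders of rank $d-1$ [12], and then in general [13, Theorem 1.1]. Fraser [5] has related bounds in any codimension when the rank is sufficiently small.

I know of two proofs of the general upper bound. Both first localize the measure. Both also quote the ruling theorem of Hartman (see [13, §3]), which says that $M$ is foliated by pieces of affine $(d-k)$-planes along which the normal is constant.

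- Zhu [13] averages a family of push-forwards of the measure. He evaluates the Fourier transform of the average by uniform stationary phase asymptotics.
- Denson [1, Proposition 7.1] gives the simplest earlier proof that I know. He shows that Fourier decay bounds the mass of slabs satisfying a flatness condition. He then uses the rulings to cover a piece of $M$ by $O(R^{k/2})$ such slabs, each of mass $O(R^{-s/2})$.

### What is new

The contribution of this note is the proof of (a) in Section 2. It needs no ruling theorem, localization lemma, stationary phase, slab estimate or covering by slabs. Its only geometric input is that a map of constant rank $k$ has a locally $k$-dimensional image, which we check directly.

The idea is as follows. On a graph $t=f(x)$ we have $e^{i\lambda f(x)}e^{-i\lambda t}=1$. The frequencies of $e^{i\lambda f}$ lie near the $k$-dimensional image of $\lambda\nabla f$, so they occupy a volume of about $\lambda^k$. By Cauchy–Schwarz, their total weight is at most about $\lambda^{k/2}$. Thus, on the graph, the constant $1$ is a superposition of plane waves of frequency at least $\lambda$ and of total weight about $\lambda^{k/2}$. Integrating this identity against $\mu$ gives (a).

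Part (a) says more than $\dim_F M\le k$, since $\mu$ need not be supported on $M$. On the other hand, we use the smoothness assumed in Zhu's theorem, whereas Denson's upper bound also covers $C^2$ hypersurfaces.

Estimates for the $L^1$ norm of the Fourier transform of $e^{i\lambda f}$ are a classical tool in spectral synthesis. See Domar [3] and, for synthesis on constant rank hypersurfaces, Müller [10] and Guo [7]. Deodhar and Iosevich [2, §4] compute a closely related $L^1$ growth rate. I therefore do not claim that the exponent in the Lemma below is new. None of these results is used here.

## 2. Proof of (a)

### Local form

Fix a point of $M$. After a rigid motion, a neighbourhood of it in $M$ is the graph $t=f(x)$ of a smooth function defined near $0\in\mathbb R^d$, with the point lying over $0$. The second fundamental form is a nonzero multiple of the Hessian $D^2f$, so $D^2f$ has rank $k$ everywhere.

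Diagonalize $D^2f(0)$ and write $x=(u,v)\in\mathbb R^k\times\mathbb R^{d-k}$, with $f_{uu}(0)$ invertible. Here $f_u$ and $f_v$ denote the partial gradients. If $k=0$ or $k=d$, the empty group of variables is omitted throughout.

By the inverse function theorem, $(z,v)=(f_u,v)$ are coordinates near $0$. In these coordinates the map $\nabla f=(z,f_v)$ has a Jacobian matrix of the form $\begin{pmatrix}I_k&0\\ *&E\end{pmatrix}$. Its rank is $k$, so $E=0$, and locally $f_v$ is a function of $z$ alone. Hence, on a small ball $B$ about $0$,
$$
f_v=g(f_u) \tag{1}
$$
for a smooth map $g:\mathbb R^k\to\mathbb R^{d-k}$. Multiplying $g$ by a cutoff and shrinking $B$, we may assume that $g$ has compact support.

Fix $a\in C_c^\infty(B)$ with $a\ge0$ and $a=1$ near $0$, and put $F_\lambda=ae^{i\lambda f}$.

**Lemma.** *For every $\varepsilon>0$ we have $\|\widehat{F_\lambda}\|_{L^1(\mathbb R^d)}\lesssim_\varepsilon\lambda^{k/2+\varepsilon}$ for all $\lambda\ge1$.*

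*Proof.* Parametrize the frequencies by $w=(p,q)\in\mathbb R^k\times\mathbb R^{d-k}$, setting
$$
\xi=(\lambda p,\ \lambda g(p)+q),\qquad d\xi=\lambda^k\,dw .
$$
We have $\widehat{F_\lambda}(\xi)=\int e^{i\Phi}a\,dx$, where $\Phi(x)=\lambda f(x)-\xi\cdot x$. By (1),
$$
\Phi_u=\lambda(f_u-p),\qquad
\Phi_v=\lambda\big(g(f_u)-g(p)\big)-q=G\,\Phi_u-q,
$$
where $G=\int_0^1Dg\big((1-\theta)p+\theta f_u\big)\,d\theta$. In other words,
$$
p=f_u-\lambda^{-1}\Phi_u,\qquad q=G\,\Phi_u-\Phi_v .
$$
So each coordinate of $w$ can be written as $w_j=c_j+X_j\cdot\nabla\Phi$, with a function $c_j$ and a vector field $X_j$. Since every derivative of $g$ is bounded, $c_j$, $X_j$ and each of their $x$-derivatives are bounded on $\operatorname{supp}a$, uniformly in $w$ and $\lambda\geq 1$.

As $w_j$ does not depend on $x$, integration by parts gives
$$
w_j\int e^{i\Phi}\,b\,dx=\int e^{i\Phi}\big(c_jb+i\operatorname{div}(bX_j)\big)\,dx
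\qquad\text{for } b\in C_c^\infty(B). \tag{2}
$$
Choose $j$ with $|w_j|$ largest and apply (2) $N$ times, starting from $b=a$. This yields $|\widehat{F_\lambda}(\xi)|\lesssim_N|w|^{-N}$.

The set of $\xi$ with $|w|\le R$ has volume $O(\lambda^kR^d)$, and $\|\widehat{F_\lambda}\|_2=(2\pi)^{d/2}\|a\|_2$ by Plancherel's theorem. Use Cauchy–Schwarz on this set and the pointwise bound outside it. For $N>d$ we get
$$
\|\widehat{F_\lambda}\|_1\lesssim_N(\lambda^kR^d)^{1/2}+\lambda^kR^{d-N}.
$$
Take $R=\lambda^{2\varepsilon/d}$, and take $N$ so large that the last term is at most $1$. ∎

### Conclusion

Let $\mu$ be as in (a), and fix $0<\varepsilon<(s-k)/2$. Since $|\widehat\mu(-\xi,\lambda)|\lesssim\lambda^{-s/2}$ uniformly in $\xi$, Fourier inversion and the Lemma give
$$
\int a(x)\,e^{i\lambda(f(x)-t)}\,d\mu(x,t)
=\frac1{(2\pi)^{d}}\int\widehat{F_\lambda}(\xi)\,\widehat\mu(-\xi,\lambda)\,d\xi
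=O\big(\lambda^{k/2+\varepsilon-s/2}\big). \tag{3}
$$
This tends to $0$ as $\lambda\to\infty$.

Average (3) over $\lambda\in[T,2T]$ and let $T\to\infty$. The average of $e^{i\lambda(f(x)-t)}$ has modulus at most $1$. It equals $1$ where $t=f(x)$ and tends to $0$ elsewhere. By dominated convergence,
$$
\int_{\{x\in B,\ t=f(x)\}}a(x)\,d\mu(x,t)=0 .
$$
Thus every point of $M$ has a $\mu$-null neighbourhood in $M$. Since $M$ is second countable, $\mu(M)=0$. ∎

## 3. Proof of (b)

For completeness we prove Littman's bound, using the standard device of squaring the integral. The case $k=0$ is trivial, so let $k\ge1$.

We use the basic integration by parts estimate [11, Ch. VIII, §2.1], [8, Theorem 7.7.1]. If $b\in C_c^\infty$, and $\phi$ is smooth and real with $|\nabla\phi|\ge c>0$ on $\operatorname{supp}b$, then
$$
\Big|\int e^{i\rho\phi}\,b\Big|\le C_N(1+|\rho|)^{-N}\qquad(\rho\in\mathbb R). \tag{4}
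$$
Here $C_N$ depends only on $N$, $c$, the dimension, and bounds for the size of $\operatorname{supp}b$ and for the $C^N$ norms of $b$ and $\nabla\phi$ on it.

Keep the notation of Section 2. Before choosing $a$, shrink $B$ so that $f$ is smooth near $\overline B$ and
$$
|f_u(u+h,v)-f_u(u,v)|\ge c|h|\qquad\text{whenever }(u,v),\,(u+h,v)\in B, \tag{5}
$$
for some $c>0$. This is possible because $f_{uu}(0)$ is invertible. Let $\sigma$ be the image of $a\,dx$ under $x\mapsto(x,f(x))$. For $\zeta=(\xi,\tau)\ne0$,
$$
\widehat\sigma(\zeta)=\int e^{-i(\xi\cdot x+\tau f(x))}a(x)\,dx .
$$

Suppose first that $|\xi|\ge(1+2\sup_B|\nabla f|)\,|\tau|$. Then the phase divided by $|\xi|$ has bounded derivatives and a gradient of length at least $1/2$. So (4) gives $|\widehat\sigma(\zeta)|\lesssim(1+|\zeta|)^{-k}$.

Otherwise $|\tau|\gtrsim|\zeta|$. Fix $v$ and let $J$ be the integral in $u$. Then
$$
|J|^2\le\int_{\mathbb R^k}\Big|\int e^{-i\tau(f(u+h,v)-f(u,v))}\,a(u+h,v)\,\overline{a(u,v)}\,du\Big|\,dh .
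$$
The function $u\mapsto(f(u+h,v)-f(u,v))/|h|$ has derivatives bounded uniformly in $h$ and $v$. By (5), its gradient has length at least $c$. Hence (4) gives
$$
|J|^2\lesssim\int_{\mathbb R^k}(1+|\tau||h|)^{-k-1}\,dh\lesssim|\tau|^{-k}. \tag{6}
$$
Integrating $J$ over the bounded range of $v$ gives $|\widehat\sigma(\zeta)|\lesssim|\zeta|^{-k/2}$. This completes the proof of the Theorem. ∎

## 4. Three by-products

**Countable unions.** By (a) and (b), a countable union of smooth hypersurfaces of constant ranks $k_1,k_2,\dots$ has Fourier dimension $\max_j k_j$. In particular, the Theorem holds for immersed hypersurfaces. This does not follow formally from the equality $\dim_FM=k$, because Fourier dimension is not countably stable [4].

**The rank may drop.** The proof of (a) used the rank only to obtain (1). Suppose merely that the unit normal of $M$ locally takes its values in a smooth $k$-dimensional submanifold of the sphere. Then $\nabla f$ locally takes its values in a smooth $k$-dimensional submanifold of $\mathbb R^d$. Writing that submanifold as a graph over its tangent space gives (1), after a rotation of $x$. So (a) holds for these hypersurfaces too.

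**The endpoint.** For $M$ of constant rank $k$, the bound (6) holds for all $\xi$, uniformly over amplitudes supported in $\operatorname{supp}a$ and bounded in $C^{k+1}$. Apply it to $a$ and to the amplitudes produced by (2). This gives $|\widehat{F_\lambda}(\xi)|\lesssim\lambda^{-k/2}(1+|w|)^{-d-1}$, so the Lemma holds with $\varepsilon=0$. By the identity in (3), the conclusion of (a) holds as soon as $\widehat\mu(\zeta)=o(|\zeta|^{-k/2})$ at infinity.
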